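\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Direction sets]{On the box and packing dimensions of direction sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{P}}}
\newcommand{\Bd}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

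\begin{document}

\begin{abstract} We prove two lower bounds for the set $S(X)$ of directions spanned by a set $X \subset \R^{d}$ which lies in no hyperplane. If $X$ is bounded, then
\[ \Bd S(X) \geq \min\{\Bd X, d - 1\}. \]
The same inequality for Hausdorff dimension is a theorem of Orponen, Shmerkin, and Wang in the plane, and of Ren in higher dimensions. For packing dimension we show that it is false. Instead,
\[ \Pd S(X) \geq (1 - \tfrac{1}{d})\Pd X, \]
and the constant $1 - \tfrac{1}{d}$ is the best possible for every $d \geq 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question in both discrete and fractal geometry asks how many directions a set of given size must span. Let $d \geq 2$. For $z \in \R^{d}$, we write $\pi_{z}(x) := (x - z)/|x - z|$ for the \emph{radial projection} with centre $z$. The \emph{direction set} of $X \subset \R^{d}$ is
\[ S(X) := \bigcup_{z \in X} \pi_{z}(X \setminus \{z\}) = \Big\{ \frac{x - z}{|x - z|} : x,z \in X, \ x \neq z \Big\} \subset S^{d - 1}. \]
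A large subset of a line spans very few directions, so some non-degeneracy has to be assumed. For finite planar sets, Ungar \cite{Un} proved that the weakest such assumption is enough: $n$ points which are not all collinear span at least $n - 1$ pairwise non-parallel lines.

The continuous problem is now solved for Hausdorff dimension. If $X \subset \R^{d}$ is a Borel set which is not contained in a hyperplane, then
\begin{equation}\label{hausdorff} \Hd S(X) \geq \min\{\Hd X, d - 1\}. \end{equation}
The case $\Hd X > d - 1$ follows from the slicing theorems of Marstrand and Mattila, see \cite[Chapter 10]{Ma}. For planar sets with $\Hd X \leq 1$, Orponen \cite{Or19} obtained the bound $\tfrac{1}{2}\Hd X$, and this was improved in \cite{Sh,SW}. Orponen, Shmerkin, and Wang \cite[Theorem 1.1]{OSW} then proved \eqref{hausdorff} for $d = 2$, and Ren \cite[Theorem 1.1]{Re} proved it for all $d$. Their theorems give $\sup_{z \in X} \Hd \pi_{z}(X \setminus \{z\}) \geq \Hd X$ when $\Hd X \leq d - 1$. Stronger radial projection theorems, again for Hausdorff dimension, have since appeared in \cite{CS,Sharp1,Sharp2}.

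This paper concerns the same problem for upper box dimension $\Bd$ and packing dimension $\Pd$. The results above say little here, because a set of large box or packing dimension may have Hausdorff dimension zero. There is also good reason to doubt the analogue of \eqref{hausdorff}, since even Marstrand's projection theorem fails for these dimensions. For every $s \in (0,2)$, there is a compact planar set of upper box and packing dimension $s$ whose orthogonal projections all have dimension at most $2s/(2 + s)$, see J\"arvenp\"a\"a \cite{Ja} and Falconer and Howroyd \cite{FH}. To our knowledge, the only lower bound previously available for $\Bd S(X)$ in terms of $\Bd X$ is the elementary one obtained by projecting from $d$ points. In the plane it reads $\Bd S(X) \geq \tfrac{1}{2}\Bd X$.

Our main result is that, nevertheless, direction sets lose no box dimension.

\begin{thm}\label{main} Let $X \subset \R^{d}$ be a bounded set which is not contained in a hyperplane. Then
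\[ \Bd S(X) \geq \min\{\Bd X, d - 1\}. \]
\end{thm}

The set $X$ may be countable, and no regularity is assumed. The bound is sharp for every value $s = \Bd X \in (0,d - 1]$. To see this, take a bounded subset of an $\lceil s \rceil$-plane with upper box dimension $s$, and add $d + 1$ affinely independent points outside the plane. The resulting direction set is covered by a sphere of dimension $\lceil s \rceil - 1$, a finite set, and finitely many Lipschitz images of the original set.

Applying Theorem \ref{main} to a product set gives an estimate of sum-product type.

\begin{cor}\label{ratios} If $A \subset \R$ is bounded and has at least two points, then
\[ \Bd \Big( [-1,1] \cap \Big\{ \frac{a_{1} - a_{2}}{a_{3} - a_{4}} : a_{i} \in A, \ a_{3} \neq a_{4} \Big\} \Big) \geq \min\{2\,\Bd A, 1\}. \]
\end{cor}

The projection theorems in \cite{FH} take the same form for box and packing dimension. For direction sets, the two dimensions behave differently.

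\begin{thm}\label{packing} If $X \subset \R^{d}$ is not contained in a hyperplane, then
\begin{equation}\label{packingLower} \Pd S(X) \geq (1 - \tfrac{1}{d})\Pd X. \end{equation}
Conversely, for every $s \in (0,d/2]$ there is a compact set $X \subset \R^{d}$, not contained in a hyperplane, such that $\Pd X = s$ and
\[ \Pd S(X) \leq \begin{cases} (1 - \tfrac{1}{d})s, & d \geq 3, \\ 2s/(4 - s), & d = 2. \end{cases} \]
\end{thm}

Inequality \eqref{packingLower} is the elementary bound mentioned above, and the new part of Theorem \ref{packing} is the example. For $d \geq 3$ it attains \eqref{packingLower} exactly. For $d = 2$ it shows, as $s \to 0$, that the constant $\tfrac{1}{2}$ cannot be increased.

Here is the idea behind Theorem \ref{main}. Suppose that $\Bd S(X) < t < d - 1$, and zoom in towards a point of $X$. On some stretches of scales, $X$ stays far from every union of a few hyperplanes. There it can be no more than $t$-dimensional, by \eqref{hausdorff} and compactness. On the other stretches, $X$ is nearly flat. It may then be as large as a hyperplane, and \eqref{hausdorff} is of no use. However, each maximal flat stretch is preceded by a non-flat scale, and at that scale $X$ contains many points in general position. We use these points as centres of radial projections. The hyperplanes may turn as we zoom in, but each of them passes close to at most $d$ centres. So one centre sees almost the whole stretch without overlaps, and $X$ is at most $t$-dimensional there too.

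Passing to limits of magnified pieces is Furstenberg's method of microsets \cite{Fu}. Estimating a projection one block of scales at a time is familiar from the work of Hochman and Shmerkin \cite{HS}. The only deep result we use is \eqref{hausdorff}.

\subsection{What about a single scale?} Our proof needs $S(X)$ to be small at all scales, because the lengths of the flat stretches are not under our control. For this reason it does not apply to lower box dimension, and we leave the following open.

\begin{question} Let $X$ be as in Theorem \ref{main}. Is it true that $\underline{\dim}_{\mathrm{B}}\, S(X) \geq \min\{\underline{\dim}_{\mathrm{B}}\, X, d - 1\}$? \end{question}

We also do not determine the exact infimum of $\Pd S(X)$, for a given value of $\Pd X$, when $d = 2$ or $\Pd X > d/2$.

\subsection{Outline of the paper} In Section \ref{s:reduction} we deduce Theorem \ref{main} and Corollary \ref{ratios} from a $\delta$-discretised statement, which is proved in Section \ref{s:discrete}. Section \ref{s:packing} contains the proof of Theorem \ref{packing}, and can be read independently.

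\subsection{Notation} For a bounded set $E \subset \R^{d}$, the least number of closed $r$-balls covering $E$ is denoted $|E|_{r}$. Thus $\Bd E = \limsup_{r \to 0} \log |E|_{r}/\log(1/r)$. The packing dimension of a set is the infimum of $\sup_{i} \Bd E_{i}$ over its countable covers by bounded sets $E_{i}$. We write $E(r)$ for the closed $r$-neighbourhood of $E$. The symbol $|\cdot|$ means cardinality for finite families, and total length for unions of intervals. Logarithms are in base $2$, and $\N = \{1,2,\ldots\}$.

The family of half-open dyadic subcubes of $[0,1)^{d}$ with side length $\ell(Q) = 2^{-n}$ is $\cD_{n}$. We let $\cD_{n}(E)$ consist of those which meet $E$, and $Q_{n}(x)$ is the one containing $x$. The homothety taking a dyadic cube $Q$ onto $[0,1)^{d}$ is $h_{Q}$. We will often use the inclusion
\begin{equation}\label{inclusion} S(h_{Q}(X \cap Q)) \subset S(X). \end{equation}
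The notation $a \lesssim b$ abbreviates $a \leq Cb$, where $C$ depends only on $d$ unless we say otherwise.

\section{Reduction to a $\delta$-discretised statement}\label{s:reduction}

We quantify non-degeneracy as follows.

\begin{definition}[Flat sets] Let $N \in \N$ and $r > 0$. A set $Y \subset \R^{d}$ is \emph{$(N,r)$-flat} if there are affine hyperplanes $H_{1},\ldots,H_{N}$ such that $Y \subset H_{1}(r) \cup \ldots \cup H_{N}(r)$. \end{definition}

\begin{thm}\label{discrete} For every $d \geq 2$ and $\epsilon \in (0,1)$, there is $N = N(d,\epsilon) \in \N$ with the following property. Let $t \in [0,d - 1)$, $A \geq 1$, and $\delta \in (0,1]$. Assume that $X \subset [0,1)^{d}$ is not $(N,1/A)$-flat, and
\begin{equation}\label{hypothesis} |S(X)|_{r} \leq Ar^{-t}, \qquad \delta \leq r \leq 1. \end{equation}
Then $|X|_{\delta} \leq C\delta^{-t - \epsilon}$, where $C$ depends only on $d,\epsilon,t$, and $A$.
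\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{discrete}] After a homothety, $X \subset [0,1)^{d}$. We may assume that $\Bd S(X) < d - 1$. Fix $t$ with $\Bd S(X) < t < d - 1$, and fix $\epsilon \in (0,1)$. It is enough to show that $\Bd X \leq t + \epsilon$. Let $N = N(d,\epsilon)$.

If $X$ fails to be $(N,r)$-flat for some $r > 0$, then one large constant $A$ satisfies the hypotheses of Theorem \ref{discrete} for all $\delta$. Hence $\Bd X \leq t + \epsilon$.

Otherwise $X$ is $(N,1/k)$-flat for every $k \in \N$. The hyperplanes involved can be taken to meet a fixed ball, so they converge along a subsequence. Therefore $X$ lies in a union of $N$ hyperplanes. For each of these hyperplanes $H$, there is a point $z \in X \setminus H$. The map $\pi_{z}$ is bilipschitz on the bounded set $X \cap H$, so $\Bd (X \cap H) \leq \Bd S(X) < t$. Upper box dimension is stable under finite unions, and so $\Bd X < t$. \end{proof}

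\begin{proof}[Proof of Corollary \ref{ratios}] The set $X = A \times A$ is not contained in a line, and $|X|_{r}$ is comparable to $|A|_{r}^{2}$. Hence $\Bd X = 2\,\Bd A$. The set $R$ in the statement consists of the slopes in $[-1,1]$ spanned by $X$. Since $X$ is symmetric about the diagonal, $S(X)$ is a union of four Lipschitz images of $R$. Now apply Theorem \ref{main}. \end{proof}

\section{Proof of Theorem \ref{discrete}}\label{s:discrete}

\subsection{Non-flat scales} The next lemma is the only place where \eqref{hausdorff} is used.

\begin{lemma}\label{cover} Let $t \in [0,d - 1)$, $s > t$, $A \geq 1$, and $M \in \N$. Then there is $T \in M\N$ with the following property. Assume that $Y \subset [0,1)^{d}$ is not $(1,2^{-M})$-flat, and that $|S(Y)|_{r} \leq Ar^{-t}$ for $2^{-T} \leq r \leq 1$. Then $Y$ has a cover $\mathcal{C} \subset \cD_{M} \cup \cD_{2M} \cup \ldots \cup \cD_{T}$ such that
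\[ \sum_{Q \in \mathcal{C}} \ell(Q)^{s} \leq 1. \]
\end{lemma}

\begin{proof} Suppose not, and let $Y_{k}$ be a counterexample for $T = kM$. Passing to a subsequence, we may assume that the closures of the sets $Y_{k}$ converge in the Hausdorff metric to a compact set $Y$. This set lies in no hyperplane $H$, since otherwise $Y_{k} \subset H(2^{-M})$ for large $k$.

Fix $r \in (0,1]$, and let $E \subset S(Y)$ be $3r$-separated. Each element of the finite set $E$ is a limit of elements of $S(Y_{k})$. So for large $k$, the set $S(Y_{k})$ contains $|E|$ points with mutual distances greater than $2r$. This forces $|E| \leq Ar^{-t}$, and we conclude that
\[ \Hd S(Y) \leq \Bd S(Y) \leq t < d - 1. \]
By \eqref{hausdorff}, we have $\Hd Y \leq t < s$. Hence the compact set $Y$ can be covered by finitely many open balls $B_{i}$ with radii $r_{i} \leq 2^{-M}$ satisfying $\sum_{i} r_{i}^{s} \leq 3^{-d}2^{-Ms}$.

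Define $n_{i} \in M\N$ by $2^{-n_{i} - M} < r_{i} \leq 2^{-n_{i}}$, and let $\mathcal{C} := \bigcup_{i} \cD_{n_{i}}(B_{i})$. Each ball contributes at most $3^{d}$ cubes, so $\sum_{Q \in \mathcal{C}} \ell(Q)^{s} \leq 1$. For large $k$, the balls cover $Y_{k}$ and $kM \geq \max_{i} n_{i}$. Then $Y_{k}$ is not a counterexample after all. \end{proof}

Non-flat sets also contain many points in quantitatively general position.

\begin{lemma}\label{centres} There is a constant $c_{d} \in (0,1)$ such that the following holds. Let $K > d$ be an integer, let $r \in (0,1]$, and assume that $Y \subset [0,1)^{d}$ is not $(K^{d},r)$-flat. Then there are points $z_{1},\ldots,z_{K} \in Y$ such that, for every hyperplane $H$, at most $d$ of them lie in $H(c_{d}r^{d})$. \end{lemma}

\begin{proof} Pick any $z_{1} \in Y$. Suppose that $z_{1},\ldots,z_{k}$ have been chosen, with $k < K$. For every $d$-tuple of these points, repetitions allowed, fix a hyperplane containing the tuple. There are at most $K^{d}$ such hyperplanes, so we can choose $z_{k + 1} \in Y$ at distance greater than $r$ from all of them.

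Let $i_{0} < \ldots < i_{d}$. For $1 \leq l \leq d$, the point $z_{i_{l}}$ is at distance greater than $r$ from the affine hull of $z_{i_{0}},\ldots,z_{i_{l - 1}}$. Therefore the simplex with vertices $z_{i_{0}},\ldots,z_{i_{d}}$ has volume at least $r^{d}/d!$. The convex set $H(c_{d}r^{d}) \cap [0,1]^{d}$ has volume $\lesssim c_{d}r^{d}$, so it cannot contain this simplex if $c_{d}$ is small. \end{proof}

\subsection{Flat scales} In this subsection we fix an integer $K > d$, and set $N := K^{d}$.

\begin{definition}[Flat intervals]\label{flatInterval} Let $x \in Y \subset [0,1)^{d}$, and let $0 \leq a < b$ be integers. The interval $[a,b]$ is \emph{flat for $Y$ at $x$} if the set $Y \cap Q_{a}(x)$ is $(N,2^{-b})$-flat. \end{definition}

Two properties are immediate from the definition. First, if $[a,b]$ is flat for $Y$ at $x$, then so is every subinterval with integer endpoints. Second, if $Q = Q_{n}(x)$ and $n \leq a$, then $[a,b]$ is flat for $Y$ at $x$ if and only if $[a - n,b - n]$ is flat for $h_{Q}(Y \cap Q)$ at $h_{Q}(x)$.

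The following lemma says that a set which starts out non-flat, and is then flat at most scales, cannot be much larger than its direction set.

\begin{lemma}\label{projection} For every $M \in \N$ there is $B = B(d,K,M) \geq 1$ with the following property. Let $Y \subset [0,1)^{d}$ be a set which is not $(N,2^{-M})$-flat. Let $n,L \in \N$, and let $\cJ$ be a family of $p \geq 1$ subintervals of $[0,n]$ with length $L$, integer endpoints, and disjoint interiors. Write
\[ Y' := \{x \in Y : \text{every } I \in \cJ \text{ is flat for $Y$ at $x$}\}. \]
Then
\[ |\cD_{n}(Y')| \leq B^{p} \cdot 2^{d(n - pL) + d^{2}pL/K} \cdot |S(Y)|_{2^{-n}}. \]
\end{lemma}

\begin{proof} Let $z_{1},\ldots,z_{K} \in Y$ be the points given by Lemma \ref{centres} with $r = 2^{-M}$, and write $\kappa := c_{d}2^{-dM}$. We may assume that $2^{-L} \leq \kappa/2$. Indeed, in the opposite case the trivial bound $|\cD_{n}(Y')| \leq 2^{dn} \leq (2/\kappa)^{dp}2^{d(n - pL)}$ is sufficient.

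We first assign a centre to each point of $Y'$. For every $I = [a,b] \in \cJ$ and $R \in \cD_{a}(Y')$, fix hyperplanes $H_{I,R,1},\ldots,H_{I,R,N}$ whose $2^{-b}$-neighbourhoods cover $Y \cap R$. For $x \in Y'$, choose an index $i_{I}(x) \in \{1,\ldots,N\}$ such that $x$ lies within $2^{-b}$ of the hyperplane
\[ H_{I,x} := H_{I,Q_{a}(x),i_{I}(x)}. \]
Each slab $H_{I,x}(\kappa)$ contains at most $d$ of the $K$ centres. By averaging, there is an index $k(x) \in \{1,\ldots,K\}$ such that the family
\[ \cJ_{\mathrm{bad}}(x) := \{I \in \cJ : z_{k(x)} \in H_{I,x}(\kappa)\} \]
has at most $dp/K < p$ elements. In particular, some $I \in \cJ$ is not in $\cJ_{\mathrm{bad}}(x)$. Since $x \in H_{I,x}(\kappa/2)$, it follows that $x \neq z_{k(x)}$, and so $\pi_{z_{k(x)}}(x) \in S(Y)$.

Fix a cover of $S(Y)$ by $|S(Y)|_{2^{-n}}$ balls of radius $2^{-n}$, and let $D(x)$ be one of these balls containing $\pi_{z_{k(x)}}(x)$. Partition $Y'$ according to the values of
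\[ k(x), \quad \cJ_{\mathrm{bad}}(x), \quad (i_{I}(x))_{I \in \cJ}, \quad \text{and} \quad D(x). \]
There are at most $K(2N)^{p}|S(Y)|_{2^{-n}}$ classes. Fix a class $Z$, and write $z$ and $\cJ_{\mathrm{bad}}$ for its centre and its family of bad intervals. We claim that
\begin{equation}\label{diameter} \diam (Z \cap R) \lesssim 2^{-b}/\kappa, \qquad [a,b] \in \cJ \setminus \cJ_{\mathrm{bad}}, \ R \in \cD_{a}(Z). \end{equation}

To prove this, write $I = [a,b]$ and $r = 2^{-b}$, so that $2^{-n} \leq r \leq \kappa/2$. Let $x,x' \in Z \cap R$. These points have the same hyperplane $H = H_{I,x} = H_{I,x'}$, and $x,x' \in H(r)$, while $z \notin H(\kappa)$. Write $x = z + \rho e$ and $x' = z + \rho' e'$, where $e,e' \in S^{d - 1}$ and $0 < \rho,\rho' \leq \sqrt{d}$. Since $D(x) = D(x')$, we have $|e - e'| \leq 2r$.

Let $\nu$ be a unit normal of $H$. Then $\rho|\nu \cdot e| = |\nu \cdot (x - z)| \geq \kappa/2$, so $|\nu \cdot e| \gtrsim \kappa$. Now take the inner product of
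\[ x - x' = (\rho - \rho')e + \rho'(e - e') \]
with $\nu$. Since $|\nu \cdot (x - x')| \leq 2r$, we find $|\rho - \rho'| \lesssim r/\kappa$. The same identity then gives $|x - x'| \lesssim r/\kappa$, which is \eqref{diameter}.

Finally, we count the cubes meeting $Z$ one generation after another. Always $|\cD_{j + 1}(Z)| \leq 2^{d}|\cD_{j}(Z)|$. For $[a,b] \in \cJ \setminus \cJ_{\mathrm{bad}}$, the bound \eqref{diameter} yields $|\cD_{b}(Z)| \leq (C_{d}/\kappa)^{d}|\cD_{a}(Z)|$ with a dimensional constant $C_{d} \geq 1$. These intervals have total length at least $pL - dpL/K$. Therefore
\[ |\cD_{n}(Z)| \leq (C_{d}/\kappa)^{dp} \cdot 2^{d(n - pL) + d^{2}pL/K}. \]
Summing over the classes proves the lemma, with $B = 2KN\max\{C_{d},2\}^{d}\kappa^{-d}$. \end{proof}

\subsection{Combining the scales} Lemma \ref{projection} is only efficient if $L$ is much larger than $M$. This leaves out the scales at which $X$ is flat over intervals of length $M$, but not over intervals of length $L$. We make those scales rare by pigeonholing among many choices of $(M,L)$.

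\begin{proof}[Proof of Theorem \ref{discrete}] Set
\[ \eta := \frac{\epsilon}{5d + 4}, \qquad K := \lceil d/\eta \rceil, \qquad N := K^{d}, \qquad J := \lceil 1/\eta \rceil, \qquad s := t + \eta. \]
Note that $N$ depends only on $d$ and $\epsilon$. We next choose integers $M_{1} < \ldots < M_{J + 1}$. Let $M_{1} \geq \max\{1/\eta,\log A\}$. Given $M_{j}$, let $T_{j} \geq M_{j}$ and $B_{j}$ be the constants of Lemmas \ref{cover} and \ref{projection} for $M = M_{j}$. Then let $M_{j + 1}$ be a multiple of $M_{j}$ such that
\begin{equation}\label{parameters} \max\{T_{j},\log B_{j}\} \leq \eta M_{j + 1}. \end{equation}
All these numbers depend only on $d,\epsilon,t$, and $A$. Increasing $\delta$ by a factor of at most $2^{M_{J + 1}}$ preserves \eqref{hypothesis}, and only affects the constant $C$. The case $\delta = 1$ is trivial, so we may assume that $\delta = 2^{-m}$ with $m \in M_{J + 1}\N$.

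A \emph{$j$-block} is an interval $[iM_{j},(i + 1)M_{j}] \subset [0,m]$ with $i \in \Z$. For $x \in X$, let $F_{j}(x)$ be the union of the $j$-blocks which are flat for $X$ at $x$. Since subintervals of flat intervals are flat,
\[ [0,m] \supset F_{1}(x) \supset F_{2}(x) \supset \ldots \supset F_{J + 1}(x). \]
Hence there is $j = j(x) \in \{1,\ldots,J\}$ such that $|F_{j}(x) \setminus F_{j + 1}(x)| \leq \eta m$. Partition $X$ according to the value of the triple $(j,F_{j}(x),F_{j + 1}(x))$. The number of classes is at most
\begin{equation}\label{classes} J \cdot 4^{m/M_{1}} \leq J \cdot 2^{2\eta m}. \end{equation}

Fix a class $X'$, with triple $(j,F,F')$, and abbreviate $M := M_{j}$, $L := M_{j + 1}$, $T := T_{j}$, and $B := B_{j}$. A $j$-block or $(j + 1)$-block is flat either at all points of $X'$ or at none of them, so we simply call it flat or non-flat. By our choices,
\begin{equation}\label{summary} |F \setminus F'| \leq \eta m, \qquad \log A \leq M \leq T \leq \eta L, \qquad \log B \leq \eta L. \end{equation}
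The first $j$-block $[0,M]$ is non-flat, because $X$ is not $(N,1/A)$-flat and $2^{-M} \leq 1/A$. So every connected component of $F$ is immediately preceded by a non-flat $j$-block.

Consider the components of $F$ which contain a flat $(j + 1)$-block, and extend each of them by the $j$-block preceding it. We call the resulting intervals \emph{runs}. The runs have disjoint interiors and cover $F'$. Each has length at least $L$, so there are at most $m/L$ of them. The closures of the components of the rest of $[0,m]$ will be called \emph{gaps}. There are at most $m/L + 1 \leq 2m/L$ gaps. The endpoints of all runs and gaps are multiples of $M$.

\begin{claim}\label{runs} If $[a,b]$ is a run and $Q \in \cD_{a}(X')$, then
\[ \log |\cD_{b}(X' \cap Q)| \leq (t + (2d + 2)\eta)(b - a) + d\,|[a,b] \cap (F \setminus F')|. \]
\end{claim}

To see this, put $Y := h_{Q}(X \cap Q)$ and $n := b - a$. The block $[a,a + M]$ is non-flat, so $Y$ is not $(N,2^{-M})$-flat. Let $\cJ$ consist of the flat $(j + 1)$-blocks in $[a,b]$, translated by $-a$, and let $p := |\cJ| \geq 1$. Then $h_{Q}(X' \cap Q) \subset Y'$ in the notation of Lemma \ref{projection}. Moreover $|S(Y)|_{2^{-n}} \leq A2^{tn}$ by \eqref{inclusion} and \eqref{hypothesis}. The lemma gives
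\[ \log |\cD_{b}(X' \cap Q)| \leq p\log B + d(n - pL) + d^{2}pL/K + \log A + tn. \]
Here $n - pL = M + |[a,b] \cap (F \setminus F')|$. Since $L \leq pL \leq n$, it follows from \eqref{summary} that each of $p\log B$, $M$, and $\log A$ is at most $\eta n$. Also $d^{2}pL/K \leq d\eta n$ by the choice of $K$. This proves Claim \ref{runs}.

\begin{claim}\label{gaps} If $[a,b]$ is a gap, $n \in [a,b] \cap M\Z$, and $Q \in \cD_{n}$, then
\[ |\cD_{b}(X' \cap Q)| \leq 2^{s(b - n) + d|[n,b] \cap F| + dT}. \]
\end{claim}

We argue by downward induction on $n$. If $b - n \leq T$, the trivial bound $2^{d(b - n)}$ is enough. So assume that $b - n > T$, and that $Q$ meets $X'$.

If the block $[n,n + M]$ is flat, then $|[n,b] \cap F| = M + |[n + M,b] \cap F|$. In this case the claim follows by summing the induction hypothesis over the $2^{dM}$ subcubes of $Q$ in $\cD_{n + M}$.

If the block is non-flat, then $h_{Q}(X \cap Q)$ is not $(N,2^{-M})$-flat, and in particular not $(1,2^{-M})$-flat. By \eqref{inclusion}, \eqref{hypothesis}, and $T \leq m$, Lemma \ref{cover} applies to this set. Scaling back, we obtain a cover of $X \cap Q$ by cubes $Q_{i} \in \cD_{n_{i}}$, where $n_{i} \in (n,n + T] \cap M\Z$ and $\sum_{i} 2^{-s(n_{i} - n)} \leq 1$. By the induction hypothesis,
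\[ |\cD_{b}(X' \cap Q)| \leq \sum_{i} 2^{s(b - n_{i}) + d|[n,b] \cap F| + dT} \leq 2^{s(b - n) + d|[n,b] \cap F| + dT}. \]
This proves Claim \ref{gaps}.

We now multiply the bounds over all the runs and gaps, using Claim \ref{gaps} with $n = a$. The interior of a gap $[a,b]$ does not meet $F'$, so $|[a,b] \cap F| = |[a,b] \cap (F \setminus F')|$. Recalling that $s = t + \eta$, and using \eqref{summary}, we obtain
\begin{align*} \log |\cD_{m}(X')| & \leq (t + (2d + 2)\eta)m + d\,|F \setminus F'| + \frac{2m}{L} \cdot dT \\
& \leq (t + (5d + 2)\eta)m. \end{align*}
Together with \eqref{classes}, this yields
\[ |X|_{\delta} \lesssim |\cD_{m}(X)| \leq J \cdot 2^{(t + (5d + 4)\eta)m} = J\delta^{-t - \epsilon}, \]
and Theorem \ref{discrete} is proved. \end{proof}

\section{Proof of Theorem \ref{packing}}\label{s:packing}

\subsection{The lower bound} This is the standard argument of locating a point by its directions from $d$ centres. It uses the inequality of Loomis and Whitney \cite{LW}: if $E \subset \Z^{d}$ is finite, and $P_{l}$ is the projection which forgets the $l$-th coordinate, then $|E|^{d - 1} \leq \prod_{l = 1}^{d} |P_{l}(E)|$.

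\begin{proof}[Proof of \eqref{packingLower}] Let $t > \Pd S(X)$, and cover $S(X)$ by sets $S_{1},S_{2},\ldots$ with $\Bd S_{i} \leq t$. Choose affinely independent points $z_{0},\ldots,z_{d} \in X$, and let $\lambda_{0},\ldots,\lambda_{d} \colon \R^{d} \to \R$ be the associated barycentric coordinates. Since $\sum_{i} \lambda_{i} = 1$, the countably many sets
\[ \{x \in \R^{d} : |x| \leq R \text{ and } |\lambda_{i}(x)| \geq 1/R\}, \qquad 0 \leq i \leq d, \ R \in \N, \]
cover $\R^{d}$. Let $U$ be one of them. It suffices to prove that $\Pd (X \cap U) \leq dt/(d - 1)$. By symmetry we may assume that $i = 0$, and then $z_{1},\ldots,z_{d} \notin U$.

For $x \in U$, put $y(x) := (\lambda_{1}(x),\ldots,\lambda_{d}(x))/\lambda_{0}(x)$. The map $y$ has a Lipschitz inverse on $y(U)$, because $\lambda_{0} = 1/(1 + y_{1} + \ldots + y_{d})$ and $\lambda_{l} = y_{l}\lambda_{0}$, and all these functions are bounded on $U$.

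Let $\Lambda_{i}$ be the linear part of $\lambda_{i}$, and let $1 \leq l \leq d$. Since $\lambda_{i}(z_{l}) = 0$ for $i \neq l$, we have
\[ y_{i}(x) = \frac{\Lambda_{i}(\pi_{z_{l}}(x))}{\Lambda_{0}(\pi_{z_{l}}(x))}, \qquad i \neq l, \]
and the denominator is bounded away from zero on $U$. Thus $P_{l}(y(x))$ is a Lipschitz function of $\pi_{z_{l}}(x)$.

Now $X \cap U$ is covered by the countably many sets
\[ W = \{x \in X \cap U : \pi_{z_{l}}(x) \in S_{i_{l}} \text{ for } 1 \leq l \leq d\}, \qquad (i_{1},\ldots,i_{d}) \in \N^{d}. \]
Applying the Loomis--Whitney inequality to the grid cubes of side $r$ which meet $y(W)$, we get $|W|_{r}^{d - 1} \lesssim \prod_{l} |S_{i_{l}}|_{r}$, with a constant independent of $r$. Hence $\Bd W \leq dt/(d - 1)$, as required. \end{proof}

\subsection{The example} Fix $s \in (0,d/2]$, and define
\[ u := \max\Big\{ (1 - \tfrac{1}{d})s, \ \frac{ds}{2d - s} \Big\}. \]
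For $d = 2$ this equals $2s/(4 - s)$. For $d \geq 3$ it equals $(1 - \tfrac{1}{d})s$, since $ds/(2d - s) \leq 2s/3$.

Like the examples for orthogonal projections in \cite{Ja,FH,Or15}, our set is built from small clusters at widely separated scales. We add only one cluster at each scale. Two points at a fixed distance then never both lie in the cluster of the current scale, and packing dimension does not see the many directions spanned inside a cluster. What remains is to estimate how a cluster looks from the earlier points. For $p \in \R^{d}$ and $\delta \in (0,1)$, write
\[ k := \lceil \delta^{-s/d} \rceil, \qquad \rho := \delta^{1 - s/d}, \qquad G(p,\delta) := p + \delta \cdot \{0,\ldots,k - 1\}^{d}. \]
Then $\diam G(p,\delta) \lesssim \rho$, and $\rho^{2} \leq \delta$ because $s \leq d/2$. Also $\rho/r \leq r^{-s/d}$ for $r \geq \delta$. Consequently
\begin{equation}\label{grid} |G(p,\delta)|_{r} \lesssim \min\{(1 + \rho/r)^{d},k^{d}\} \lesssim r^{-s}, \qquad 0 < r \leq 1. \end{equation}

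\begin{lemma}\label{cluster} Let $z,p \in \Q^{d}$ be distinct. There is a constant $C(z,p)$ such that, for all sufficiently small $\delta > 0$,
\[ |\pi_{z}(G(p,\delta))|_{r} \leq C(z,p)r^{-u}, \qquad 0 < r \leq 1. \]
\end{lemma}

\begin{proof} In this proof, implicit constants may depend on $z$ and $p$. Write $G := G(p,\delta)$, and assume that $\diam G \leq |p - z|/10$. Let $w \in \Z^{d} \setminus \{0\}$ be parallel to $p - z$. Every line parallel to $w$ which meets $G$ contains a point $g \in G$ with $g + \delta w \notin G$. There are $\lesssim k^{d - 1}$ such points, so $G$ is covered by $\lesssim k^{d - 1}$ lines parallel to $w$.

If $x,x' \in G$ lie on one of these lines, then
\[ |(x - z) \wedge (x' - z)| = |(x - p) \wedge (x' - x)| \lesssim \rho^{2}. \]
So $\pi_{z}$ maps the part of $G$ on each line into an arc of a great circle with length $\lesssim \rho^{2}$. Moreover $\pi_{z}(G)$ is a subset of $S^{d - 1}$ with diameter $\lesssim \rho$ and at most $k^{d}$ points. Therefore
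\[ |\pi_{z}(G)|_{r} \lesssim \min\{(1 + \rho/r)^{d - 1}, \ k^{d - 1}(1 + \rho^{2}/r), \ k^{d}\}. \]
We check that the minimum is $\lesssim r^{-u}$ in each of four ranges.
\begin{itemize}
\item If $\delta \leq r \leq 1$, the first term is $\lesssim r^{-s(d - 1)/d} \leq r^{-u}$.
\item If $\rho^{2} \leq r \leq \delta$, the second term is $\lesssim \delta^{-s(d - 1)/d} \leq r^{-u}$.
\item If $r \leq \rho\delta$, the third term is $\lesssim \delta^{-s} = (\rho\delta)^{-ds/(2d - s)} \leq r^{-u}$.
\item If $\rho\delta \leq r \leq \rho^{2}$, the second term is $\lesssim k^{d - 1}\rho^{2}/r$. This is $\lesssim k^{d - 1}$ at $r = \rho^{2}$, and $\lesssim \delta^{-s}$ at $r = \rho\delta$. By the previous two cases, it is $\lesssim r^{-u}$ at both endpoints. Both sides are power functions of $r$, so the inequality holds in between. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{packing}] Let $X_{0} \subset \Q^{d}$ consist of $d + 1$ affinely independent points. We define finite sets $X_{n} \subset \Q^{d}$ recursively by
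\[ X_{n} := X_{n - 1} \cup G_{n}, \qquad G_{n} := G(p_{n},\delta_{n}), \]
where $p_{n} \in X_{n - 1}$ and $\delta_{n} \in \Q$. Number the points in the order of their creation, and let $p_{n}$ run through them in the pattern $1;1,2;1,2,3;\ldots$. Then every point of $\bigcup_{n} X_{n}$ equals $p_{n}$ for infinitely many $n$.

Write $\rho_{n} := \delta_{n}^{1 - s/d}$ and $\rho_{0} := 1$. Once $p_{n}$ is known, choose $\delta_{n}$ so small that $\rho_{n} \leq \rho_{n - 1}/2$, that $G_{n} \not\subset X_{n - 1}$, that Lemma \ref{cluster} applies to $(z,p_{n})$ for every $z \in X_{n - 1} \setminus \{p_{n}\}$, and that
\begin{equation}\label{sparse} |X_{n - 1}| + \max_{z \in X_{n - 1} \setminus \{p_{n}\}} C(z,p_{n}) \leq \log(1/\rho_{n}). \end{equation}
Let $X$ be the closure of $\bigcup_{n} X_{n}$. Every point of $X$ lies at distance $\lesssim \rho_{n + 1}$ from $X_{n}$. In particular $X$ is compact. It contains $X_{0}$, so it is not contained in a hyperplane.

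We first show that $\Pd X = s$. If $\rho_{n + 1} < r \leq \rho_{n}$, then \eqref{grid} and \eqref{sparse} give
\[ |X|_{r} \lesssim |X_{n - 1}| + |G_{n}|_{r} \lesssim \log(1/r) + r^{-s}. \]
Hence $\Pd X \leq \Bd X \leq s$. On the other hand, every open set $V$ meeting $X$ contains $G_{n}$ for infinitely many $n$. Since $|G_{n}|_{\delta_{n}} \gtrsim \delta_{n}^{-s}$, we have $\Bd (X \cap V) \geq s$. By Baire's theorem, any countable cover of $X$ has a member whose closure contains such a set $X \cap V$. Thus $\Pd X \geq s$.

It remains to estimate $S(X)$. For $c > 0$, let $S_{c}$ be the set of directions spanned by pairs $x,x' \in X$ with $|x - x'| \geq c$. Let $\rho_{n + 1} < r \leq \rho_{n}$, where $n$ is large in terms of $c$, and allow implicit constants to depend on $c$. Every element of $S_{c}$ lies at distance $\lesssim r$ from the direction of a pair in $X_{n}$ whose points are at least $c/2$ apart. At most one point of this pair belongs to $G_{n}$. If one does, then the other belongs to $X_{n - 1} \setminus \{p_{n}\}$, since $p_{n} \in G_{n}$. By Lemma \ref{cluster} and \eqref{sparse},
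\[ |S_{c}|_{r} \lesssim |X_{n - 1}|^{2} + \sum_{z \in X_{n - 1} \setminus \{p_{n}\}} |\pi_{z}(G_{n})|_{r} \lesssim (\log(1/r))^{2} \, r^{-u}. \]
So $\Bd S_{c} \leq u$. Since $S(X) = \bigcup_{i \in \N} S_{1/i}$, we conclude that $\Pd S(X) \leq u$. \end{proof}

\end{document}
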